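\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{$C^0$-rigidity of Poisson brackets\\ as a phenomenon of two functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Poisson brackets of any number of functions under
uniform limits. A norm of the matrix of brackets gives a lower semicontinuous
functional on all symplectic manifolds if and only if it is a supremum of single
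brackets of linear combinations of the functions. More precisely, the
Entov--Polterovich inequality for one bracket is the only obstruction in a stable
$h$-principle for convex constraints on this matrix. We also prove that, on every
symplectic manifold, an iterated bracket involving three distinct functions
vanishes identically after a suitable $C^0$-small perturbation. This answers a
question of Entov and Polterovich. The proofs use convex integration and
holonomic approximation.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Function theory on symplectic manifolds starts from the fact that the Poisson
bracket cannot be made small by a uniformly small perturbation. Following work of
Cardin and Viterbo \cite{CV}, Entov, Polterovich and Zapolsky \cite{EPZ}, and
Zapolsky \cite{Z}, it was proved in \cite[Theorem 1.1]{EP1} that on every
symplectic manifold
\begin{equation}\label{eq-EP}
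\liminf_{F',G'\stackrel{C^0}{\longrightarrow}F,G}\max\{F',G'\}=\max\{F,G\}
\end{equation}
for all smooth compactly supported $F,G$. Buhovsky \cite{B} gave another proof
and found the rate of convergence. Entov and Polterovich \cite{EP2} then
determined which combinations of maxima and minima of the double brackets of $F$
and $G$ are lower semicontinuous. Here we ask how much of this rigidity is
present for more than two functions.

\subsection{A dichotomy}

Let $(M,\omega)$ be a symplectic manifold, open or closed, and let $k\geq2$. To a
tuple $\bF=(F_1,\dots,F_k)\in C^\infty_c(M,\R^k)$ we attach its \emph{bracket
matrix}
$$\Pi_\bF=\big(\{F_i,F_j\}\big):M\to\Lambda .$$
Here $\Lambda$ is the space of skew-symmetric $k\times k$ matrices, with scalar
product $\langle\theta,\Pi\rangle=\sum_{i<j}\theta_{ij}\Pi_{ij}$, norm $|\cdot|$
and closed unit ball $B$. For a convex, positively homogeneous function
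$N:\Lambda\to[0,\infty)$ put
$$\Phi^N(\bF)=\max_M N(\Pi_\bF),\qquad
\overline{\Phi^N}(\bF)=\liminf_{\bF'\stackrel{C^0}{\longrightarrow}\bF}\Phi^N(\bF').$$

Call $\theta\in\Lambda$ \emph{simple} if $\theta=v\wedge w$ for some
$v,w\in\R^k$, where $(v\wedge w)_{ij}=v_iw_j-v_jw_i$. In that case
$\langle\theta,\Pi_\bF\rangle=\{v\cdot\bF,w\cdot\bF\}$ is a single bracket.
Define
$$N^s(\Pi)=\max\{\langle\theta,\Pi\rangle:\ \theta\text{ is simple and }
\langle\theta,\cdot\rangle\leq N\}.$$
Applying \eqref{eq-EP} to each such $\theta$ gives
\begin{equation}\label{eq-lower}
\overline{\Phi^N}(\bF)\geq\max_M N^s(\Pi_\bF).
\end{equation}

\begin{thm}[Dichotomy]\label{thm-dich}\

\noindent{\rm(i)} If $N=N^s$, then $\Phi^N$ is lower semicontinuous on every
symplectic manifold.

\noindent{\rm(ii)} If $N\neq N^s$, then $\Phi^N$ is not lower semicontinuous on
any symplectic manifold of dimension at least $3k+2$.
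\end{thm}

Part (i) follows at once from \eqref{eq-lower}. The new statement is (ii). For
$k\leq3$ every matrix is simple, so (i) always applies. For every $k$ it applies
to the operator norm, and to the norm $\max_{i,j}|\Pi_{ij}|$ used in
\cite{D}. For $k\geq4$, however, (ii) applies to every norm that is
differentiable away from the origin, because then every non-simple unit vector
of the dual norm is the unique supporting functional at some point. For example,
$\max\sum_{i<j}\{F_i,F_j\}^2$ is not lower semicontinuous.

It is easy to see that a sum of two brackets is not rigid if nothing else is
controlled. In Polterovich's example (see \cite{H}), the functions
$n^{-1/2}F\cos nG$ and $n^{-1/2}F\sin nG$ tend to zero while their bracket equals
$\{F^2/2,G\}$, so they can be used to cancel the bracket of another pair. But the
mixed brackets between the two pairs then grow like $\sqrt n$. When $N$ is a
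norm, all entries of the matrix have to be controlled at every point, and this is
the difficulty in Theorem~\ref{thm-dich}. Failures of rigidity of other kinds
appear in \cite{EP1,EP2} for iterated brackets, in \cite{B} for other bilinear
operators, and in \cite{S} for $L^p$-norms.

\subsection{An $h$-principle for the bracket matrix}

Our second result measures exactly how much can be lost in a uniform limit. Let
$K\subset\Lambda$ be a compact convex set containing $0$, with support function
$h_K(\theta)=\max_K\langle\theta,\cdot\rangle$. Its \emph{simple hull} is the
compact convex set
$$K^s=\{\Pi:\ \langle\theta,\Pi\rangle\leq h_K(\theta)\text{ for all simple }\theta\}.$$
By \eqref{eq-EP}, if a smooth tuple is a uniform limit of tuples with bracket
matrices in $K$, then its own bracket matrix lies in $K^s$. After stabilization
there is no other restriction. We say that
$\widehat\bF\in C^\infty_c(M\times\R^{2m},\R^k)$ \emph{extends} $\bF$ if
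$\widehat\bF(x,0)=\bF(x)$ and $\Pi_{\widehat\bF}(x,0)=\Pi_\bF(x)$ for all $x\in M$.

\begin{thm}[Stable $h$-principle]\label{thm-h}
For every $K$ as above and every $\eps>0$ there is an integer $m=m(K,\eps)$ with
the following property. On any symplectic manifold $M$, every
$\bF\in C^\infty_c(M,\R^k)$ with $\Pi_\bF(M)\subset K^s$ has an extension to
$M\times\R^{2m}$ which is a uniform limit of tuples with a common compact support
and with bracket matrices in $K+\eps B$.
\end{thm}

In particular, $N^s$ is the largest function that can appear in \eqref{eq-lower}
in all dimensions:

\begin{cor}\label{cor-sharp}
Let $N$ be a norm, let $\eps>0$, and let $\dim M$ be large enough in terms of $N$
and $\eps$. For every $\Pi_0\in\Lambda$ there is $\bF\in C^\infty_c(M,\R^k)$ such
that $\Pi_\bF=\Pi_0$ at some point and
$\overline{\Phi^N}(\bF)\leq(1+\eps)N^s(\Pi_0)$.
\end{cor}

For the Euclidean norm, $N^s$ is the operator norm, that is, the comass of
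geometric measure theory \cite{F}. Thus $2l$ functions that satisfy the canonical
commutation relations at a point, so that $\sum_{i<j}\{F_i,F_j\}^2=l$ there, can
be a uniform limit of tuples for which this sum is everywhere at most $1+\eps$.

For $N(\Pi)=\sum_{i<j}|\Pi_{ij}|$ one has $\nu/2\leq N^s\leq\nu$, where
$$\nu(\Pi)=\max_{v,w\in[-1,1]^k}\langle v\wedge w,\Pi\rangle$$
is the quantity defining Polterovich's Poisson bracket invariant of a cover
\cite{P}. The first inequality is clear. For the second, let $\theta\neq0$ be
simple with entries in $[-1,1]$, and let $\theta_{ab}$ have maximal modulus. The
Pl\"ucker relations give $\theta=v\wedge w$ with $v_i=\theta_{ai}$ and
$w_i=\theta_{bi}/\theta_{ab}$. Buhovsky, Logunov and Tanny
\cite[Lemma 1.3]{BLT} compare $\sum|\{F_i,F_j\}|$ with $\nu$ up to a constant
depending on $\dim M$. By Corollary~\ref{cor-sharp}, the part of this sum that
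survives uniform limits in all dimensions is $\nu$, up to a factor $2$.

The proof of Theorem~\ref{thm-h} adds rapidly rotating perturbations in many
small steps, in the tradition of Nash \cite{N} and Gromov \cite{G}. The basic
rotation is that of Polterovich's example. The new ingredient is a way of
localizing it that keeps the mixed brackets small. This localization is possible
exactly in the directions of non-simple matrices (Lemma~\ref{lem-waves} and
Remark~\ref{rem-simple}).

\subsection{The double bracket of three functions}

Entov and Polterovich proved that for some $d$ depending on $\dim M$, any $d$
functions can be uniformly approximated by functions with
$\{F_1,\{F_2,\dots\{F_{d-1},F_d\}\dots\}\}\equiv0$, and that $d=3$ suffices on
surfaces \cite[Theorem 1.4]{EP1}. They asked whether $d=3$ suffices on every
symplectic manifold \cite[Question 1.5]{EP1}. It does, and more is true.

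\begin{thm}[Three functions]\label{thm-three}
Let $M$ be any symplectic manifold and let $k\geq3$. Every tuple in
$C^\infty_c(M,\R^k)$ is a uniform limit of tuples $(F_1,\dots,F_k)$ on which all
Lie monomials containing $F_1$, $F_2$ and at least one further variable vanish
identically. In particular, the triples with $\{\{F_1,F_2\},F_3\}\equiv0$ are
$C^0$-dense.
\end{thm}

So for any Lie monomial $p$ with at least three distinct variables, the lower
semicontinuous envelope of $\max|p|$ is zero. By contrast, the envelope of
$\max|\{\{F,G\},F\}|$ is positive whenever $\{F,G\}\not\equiv0$ \cite{EP2}.

\medskip
\noindent{\sc Organization of the paper.} Section~\ref{sec-three} proves
Theorem~\ref{thm-three} and is independent of the rest. Section~\ref{sec-step}
constructs one step of the convex integration. Iterating it in
Section~\ref{sec-h}, we obtain Theorem~\ref{thm-h} and
Corollary~\ref{cor-sharp}. Section~\ref{sec-end} completes the proof of the
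Dichotomy Theorem, and Section~\ref{sec-disc} lists what remains open.

\medskip
\noindent{\bf Conventions.} As in \cite{EP2}, the form $dp\wedge dq$ gives
$\{q,p\}=1$. For $\theta\in\Lambda$ we write
$\theta(v,w)=\langle\theta,v\wedge w\rangle=v\cdot\theta w$. For a map
$u:\R^k\to\R^k$ we put $(\nabla\wedge u)_{ij}=\partial_iu_j-\partial_ju_i$.

\section{Flexibility of brackets of three functions}\label{sec-three}

We use the holonomic approximation theorem \cite[Theorem 3.1.1]{EM} in the
following form. Let $A\subset M$ be a compact polyhedron of positive codimension,
and let a section of the $1$-jet bundle $J^1(M,\R^2)$ be given near $A$. Then
there are an arbitrarily $C^0$-small diffeomorphism $h$ of $M$ and a map to
$\R^2$, defined near $h(A)$, whose $1$-jet is arbitrarily close to the given
section. As in \cite{EP1}, we shall also make functions locally constant on
large sets.

\begin{proof}[Proof of Theorem~\ref{thm-three}]
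Write $F=F_1$, $G=F_2$ and $H=(F_3,\dots,F_k)$. We make three successive
perturbations. Each is arbitrarily small and keeps the supports compact, and we
keep the names of the functions.

\smallskip
\noindent{\sc Step 1: we arrange that $\{F,G\}>0$ on $C:=\supp dH$.} Take a fine
triangulation of $M$ and a finite union $Z$ of top-dimensional simplices
containing $\supp H$ in its interior. Let $A$ be the codimension-one skeleton of
$Z$. A generic $1$-form $\alpha$ has no zeros on $A$. Using a compatible almost
complex structure, choose a $1$-form $\beta$ such that the Poisson tensor is
positive on $(\alpha,\beta)$ near $A$. Apply holonomic approximation to the
section $(F,G,\alpha,\beta)$, and glue the resulting pair to $(F,G)$ by a cut-off
function. Now $\{F,G\}>0$ near $h(A)$, and $\supp H\subset h(Z)$.

The set $h(Z)\setminus h(A)$ is a disjoint union of small open cells. In each
cell, the points with $\{F,G\}\leq0$ form a compact subset. Change $H$ inside the
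cell so that it becomes constant near this subset. The change is bounded by the
oscillation of $H$ on the cell.

\smallskip
\noindent{\sc Step 2: a product structure at the crossings.} Fix a small
$\eps>0$, and put $\Gamma=\eps(\Z+\frac12)$ and
$\Sigma=(F,G)^{-1}(\Gamma\times\Gamma)$. Since $0\notin\Gamma$, this is a finite
disjoint union of compact sets $\Sigma_{cd}=\{F=c,\,G=d\}$. We arrange, without
changing $\Sigma$, that the components of $H$ commute with $F$ and $G$ near
$\Sigma$.

Where $\{F,G\}>0$, the set $\Sigma_{cd}$ is a symplectic submanifold of
codimension two, and $(dF,\,dG/\{F,G\})$ is a symplectic trivialization of its
normal bundle. Let $\Sigma_0$ be a relatively compact open part of this
submanifold containing $\Sigma_{cd}\cap C$. By the symplectic neighborhood
theorem \cite{MS}, a neighborhood of $\Sigma_0$ is a symplectic product
$\Sigma_0\times D$. Here $D$ is a small disc with coordinates $x,y$ such that
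$\{x,y\}=1$, and $dF=dx$, $dG=\{F,G\}\,dy$ along $\Sigma_0$. Choose a cut-off
function $\kappa:\Sigma_0\times D\to[0,1]$ with compact support, equal to $1$
near $\Sigma_{cd}\cap C$. At the point $(s,x,y)$ replace $(F,G,H)$ by
$$(1-\kappa)\,(F,G,H)+\kappa\,\big(c+x,\ d+y,\ H(s,0,0)\big).$$
The change is small if $D$ is small. Afterwards
$$(F-c,\,G-d)=(x,\lambda y)+O(x^2+y^2)\quad\text{on }\Sigma_0\times D,$$
where $\lambda$ is a convex combination of $1$ and the old value of
$\{F,G\}(s,0,0)$, and the constant in $O$ does not depend on $\kappa$. So for
small $D$ the set $\Sigma$ is unchanged.

Near a point of $\Sigma_{cd}\cap C$, the new $F$ and $G$ depend only on $(x,y)$
and the new $H$ depends only on $s$. Near a point of $\Sigma_{cd}\setminus C$,
the old $H$ was constant, hence so is the new one. Do this for all $(c,d)$ in
disjoint neighborhoods.

\smallskip
\noindent{\sc Step 3: staircases.} Choose a smooth $\sigma:\R\to\R$ with
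$\sigma(0)=0$ and $|\sigma(t)-t|\leq\eps$ which is locally constant outside the
$\eta$-neighborhood of $\Gamma$. As $\eta\to0$, the compact set on which both $F$
and $G$ are within $\eta$ of $\Gamma$ shrinks to $\Sigma$. Take $\eta$ so small
that this set lies in the neighborhood obtained in Step 2, and replace $F,G$ by
$\sigma(F),\sigma(G)$.

Now every point has a neighborhood on which $F$ is constant, or $G$ is constant,
or all components of $H$ commute with $F$ and $G$. In the first two cases every
monomial containing both $F$ and $G$ vanishes there. In the third case the Lie
algebra generated by $F,G$ commutes with the one generated by $F_3,\dots,F_k$, so
every monomial containing variables from both groups vanishes.
\end{proof}

\section{Decreasing the bracket matrix}\label{sec-step}

\subsection{Preliminaries}

For a compact convex set $L\subset\Lambda$ containing $0$, put
$f=f_L=\frac12\dist(\cdot,L)^2$. This function is convex, and its gradient is
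the $1$-Lipschitz map sending $\Pi$ to $\Pi$ minus the nearest point of $L$.
Hence $f=\frac12|\nabla f|^2$, $|\nabla f(\Pi)|\leq|\Pi|$, and
\begin{equation}\label{eq-f}
\begin{gathered}
f(t\Pi)\leq tf(\Pi)\quad\text{for }0\leq t\leq1,\\
f(\Pi+E)\leq f(\Pi)+\langle\nabla f(\Pi),E\rangle+\tfrac12|E|^2 .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq-dual}
f(\Pi)=\max_\theta\big(\langle\theta,\Pi\rangle-h_L(\theta)-\tfrac12|\theta|^2\big),
\end{equation}
and the maximum is attained at $\theta=\nabla f(\Pi)$.

We shall cut off tuples in the target. Given $b>0$ and $0<\eta\leq1$, choose a
smooth compactly supported $\lambda:[0,\infty)\to[0,1]$ with $\lambda=1$ on
$[0,b+1]$ and $|t\lambda'(t)|\leq\eta$. Put $U(z)=\lambda(|z|)z$ for $z\in\R^k$.
The differential $dU$ differs from $\lambda\cdot\mathrm{Id}$ by at most $\eta$ in
operator norm. So for every smooth tuple $\bG$,
\begin{equation}\label{eq-U}
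\big|\Pi_{U\circ\bG}-\lambda(|\bG|)^2\,\Pi_\bG\big|\leq3\eta\,|\Pi_\bG| .
\end{equation}

\subsection{Localized waves}

Put $\T^k=\R^k/\Z^k$. For $Y\in\R^k$ define
$$\psi(Y)=\sum_{j=1}^k2^{-j}\sin2\pi Y_j,\qquad
W(Y)=\prod_{i=1}^k\sin^2\pi\big(Y_i-\psi(Y)\big).$$
The function $W$ is $\Z^k$-periodic. The set $\{W>0\}$ is the disjoint union of
the integer translates of the bounded open set
$$\Omega=\{Y:\ 0<Y_i-\psi(Y)<1\text{ for all }i\}.$$
We use these curved cubes because their walls contain no line segments. Indeed,
$\psi$ is non-constant on every line: among its non-constant terms, the first has
larger amplitude than all the others together. Therefore each $Y_i-\psi$ is
non-constant on every line, and the analytic function $W$ does not vanish
identically on any segment. On a segment of length $\ell=3\sqrt k$, some
$Y_i-\psi$ changes by more than $1$, so $W$ has a zero there. By compactness
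there is $W_0>0$ such that
\begin{equation}\label{eq-segment}
W\text{ takes all values in }[0,W_0]\text{ on every segment of length }\ell .
\end{equation}

\begin{lemma}\label{lem-waves}
Let $\Theta\subset\Lambda$ be a compact set of non-simple matrices. There are
smooth compactly supported maps $u_1,u_2,v:\Lambda\times\T^k\to\R^k$ of the
variables $(\theta,Y)$, all vanishing near $\{\theta=0\}$, such that $u_1,u_2$
vanish near $\{W=0\}$ and
$$\langle\theta,\nabla\wedge u_1\rangle=\langle\theta,\nabla\wedge u_2\rangle=0,
\qquad e:=\langle\theta,\,u_1\wedge u_2+\nabla\wedge v\rangle\geq0,$$
with $e\geq1$ on $\Theta\times\T^k$. Here $\nabla$ acts on $Y$.
\end{lemma}

\begin{proof}
A non-simple matrix has rank at least $4$. So it has a neighborhood $O$, not
containing $0$, on which there are vectors $b_1,b_2,b_3\in\R^k$ depending
smoothly on $\theta$ with
$$\theta(b_1,b_2)=1,\qquad\theta(b_1,b_3)=\theta(b_2,b_3)=0,\qquad|\theta b_3|=1 .$$
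Let $D_a$ be the derivative in $Y$ along the vector $\theta b_a$. These operators
commute, and $\langle\theta,\nabla\wedge(hb_a)\rangle=D_ah$ for every function
$h$. Take $g=\gamma\circ W$, where $\gamma$ is a non-zero bump function supported
in $(0,W_0)$, and put
$$u_1=(D_1g)\,b_3-(D_3g)\,b_1,\qquad u_2=(D_2g)\,b_3-(D_3g)\,b_2 .$$
Then $\langle\theta,\nabla\wedge u_a\rangle=D_3D_ag-D_aD_3g=0$ and
$\theta(u_1,u_2)=(D_3g)^2=:h$. Put
$$v(Y)=\Big(\int_0^\ell(1-t/\ell)\,h(Y+t\theta b_3)\,dt\Big)\,b_3 .$$
Integration by parts gives
$$\langle\theta,\,u_1\wedge u_2+\nabla\wedge v\rangle
=\frac1\ell\int_0^\ell h(Y+t\theta b_3)\,dt .$$
This is strictly positive, since by \eqref{eq-segment} the function $g$ is not
constant on the segment of integration.

Cover $\Theta$ by finitely many such sets $O^\alpha$, and use bump functions
$\gamma^\alpha$ with disjoint supports. The resulting maps $u_a^\alpha$ have
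disjoint supports in $Y$ for different $\alpha$. Choose
$\beta_\alpha\in C^\infty_c(O^\alpha)$ with $\sum\beta_\alpha^2$ sufficiently
large on $\Theta$. Then $u_a=\sum\beta_\alpha u_a^\alpha$ and
$v=\sum\beta_\alpha^2v^\alpha$ have the required properties.
\end{proof}

\begin{rem}\label{rem-simple}
{\rm For $\theta=e_1\wedge e_2$, the equations
$\langle\theta,\nabla\wedge u_a\rangle=0$ say that the first two components of
$u_a$ form a closed $1$-form on each $(Y_1,Y_2)$-plane. Such forms, being
compactly supported in the cells, are exact. So $e$ has zero mean and cannot be
positive, in agreement with \eqref{eq-EP}.}
\end{rem}

\subsection{The oscillating perturbation}

Let $T$ be the product of $k+1$ cylinders, with coordinates $P\in\R^k$,
$Q\in\T^k$, $J\in\R$, $\sigma\in\R/2\pi\Z$. Normalize its symplectic form by
$\{P_i,Q_j\}=\delta_{ij}$ and $\{J,\sigma\}=1$. Fix a smooth function
$\chi:\R\to[0,1]$ supported in $(-1,1)$, such that $\chi^2=1-J^2$ for
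$|J|\leq\frac12$ and $\chi^2\leq\frac34$ elsewhere. For
$\bF\in C^\infty_c(M,\R^k)$ consider the tuple
$$\bG=P+\chi(J)\,\bF(x)\quad\text{on }M\times T .$$
Its bracket matrix is $\Pi_\bG=\chi^2\,\Pi_\bF$. It is largest on $\{J=0\}$, and
we shall improve it there at the expense of the region $J\neq0$. We write
$\mathbf 1_\Theta$ for the indicator function of $\Theta$.

\begin{lemma}\label{lem-step}
Let $\Theta$ be a compact set of non-simple matrices, and let $R\geq1$ and
$\eps>0$. There is $\delta_0=\delta_0(\Theta,R,\eps)>0$ such that the following
holds for all $0<\delta\leq\delta_0$, all $f=f_L$, all $M$, and all
$\bF\in C^\infty_c(M,\R^k)$ with $|\Pi_\bF|\leq R$.

There are smooth maps $a_n:M\times T\to\R^k$, supported in
$\supp\bF\times\{|J|\leq\frac12\}$ and tending to zero uniformly, such that for
large $n$ the matrix $\Pi'=\Pi_{\bG+a_n}$ satisfies $|\Pi'|\leq R+1$ and
\begin{equation}\label{eq-step}
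f(\Pi'(x,z))\leq f(\Pi_\bF(x))-\delta\,\mathbf 1_\Theta\big(\nabla f(\Pi_\bF(x))\big)+\eps\delta
\end{equation}
at all points $(x,z)$.
\end{lemma}

\begin{proof}
{\sc The data.} Apply Lemma~\ref{lem-waves} to a compact neighborhood $\Theta'$
of $\Theta$ consisting of non-simple matrices. Choose $c_0>0$ such that
$u_1,u_2,v$ vanish for $|\theta|\leq2c_0$. Assume that $\delta\leq\min(c_0,1)$
and that $\Theta+\delta B\subset\Theta'$. Write $\Pi=\Pi_\bF(x)$ and
$\theta=\nabla f(\Pi)$. Choose a smooth map $\tilde\theta:M\to\Lambda$ with
$|\tilde\theta-\theta|\leq\delta$. From now on $u_1,u_2,v,e$ are evaluated at
$(\tilde\theta(x),nQ)$.

Let $\mu\in(0,1)$, to be fixed below. Choose a smooth function $r(J)$ with
compact support in $(-\frac12,\frac12)$ such that
$$|r|\leq\mu,\qquad rr'=-1\ \text{ on some interval }[-J_1,J_1].$$
For instance, take $r=(\mu^2/2-2J)^{1/2}$ near $J=0$. Constants denoted by $C$
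depend only on $\Theta$ and $R$. Constants $C_r$ may depend on $r$ as well. The
constants in $O(\cdot)$ may depend on everything except $n$.

\smallskip
\noindent{\sc The perturbation.} Where $W(nQ)>0$, let $Y\in\Omega$ be the unique
representative of $nQ$ in $\Omega$. Define the phase
$$\varphi=n^2\sigma-n\,\chi'(J)\,Y\cdot\bF(x)\in\R/2\pi\Z$$
and put $w=u_1\cos\varphi+u_2\sin\varphi$. Since $u_1,u_2$ vanish near $\{W=0\}$,
the map $w$ extends smoothly by zero. Set
$$a_n=\frac1n\,\alpha,\qquad\alpha=\sqrt\delta\,r\,w+\delta\,rr'\,v .$$
Outside $\supp\bF$ we have $\theta=0$, so $a_n$ has the required support.

The second term of $\varphi$ is chosen so that the terms of order $n^2$ cancel in
$\{G_i,\varphi\}$. Indeed, $\{G_i,Y_j\}=n\delta_{ij}$ and $\{G_i,J\}=0$, so
$$\{G_i,\varphi\}=n^2\chi'F_i-n\chi'\big(nF_i+\chi\,(\Pi Y)_i\big)=-n\,\chi\chi'\,(\Pi Y)_i .$$
Regard $\alpha$ as a function of the arguments $\tilde\theta,J,Y,\varphi$. The
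brackets between them are $\{J,\varphi\}=n^2$, $\{\tilde\theta,\varphi\}=O(n)$ and
$\{\tilde\theta,\tilde\theta\}=O(1)$; all others vanish. Also
$\{G_i,\tilde\theta\}=O(1)$. The chain rule therefore gives
$$\Pi'=\chi^2\Pi+\nabla\wedge\alpha-\chi\chi'\,(\Pi Y)\wedge\partial_\varphi\alpha
+\partial_J\alpha\wedge\partial_\varphi\alpha+O(1/n).$$
The error is uniform, because nothing here depends on $P$. Note that
$w\wedge\partial_\varphi w=u_1\wedge u_2$, and that $\chi\chi'=-J$ on the support
of $r$. Thus $\Pi'=\chi^2\Pi+E$, where
\begin{equation}\label{eq-E}
\begin{split}
E={}&\sqrt\delta\,r\,\big(\nabla\wedge w+J\,(\Pi Y)\wedge\partial_\varphi w\big)
+\delta\,rr'\,\big(u_1\wedge u_2+\nabla\wedge v\big)\\
&+\delta^{3/2}\,r\,(rr')'\;v\wedge\partial_\varphi w+O(1/n).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq-Esize}
|E|\leq C\mu\sqrt\delta+C_r\delta+O(1/n),
\end{equation}
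so $|\Pi'|\leq R+1$ for small $\delta$ and large $n$.

\smallskip
\noindent{\sc The estimate.} If $|\tilde\theta(x)|<2c_0$, then $a_n$ vanishes
near $\{x\}\times T$. Also $\theta\notin\Theta$, since otherwise we would have
$e\geq1$. In this case \eqref{eq-step} follows from \eqref{eq-f}. So assume that
$|\tilde\theta(x)|\geq2c_0$. Then $f(\Pi)\geq c_1:=c_0^2/2$.

If $|J|\geq\frac12$, then $E=0$ and $f(\chi^2\Pi)\leq f(\Pi)-c_1/4$. This gives
\eqref{eq-step} for $\delta\leq c_1/4$.

Let $|J|<\frac12$. Since $|\nabla f(\chi^2\Pi)-\theta|\leq RJ^2$, the
inequalities \eqref{eq-f} give
$$f(\Pi')\leq f(\Pi)-c_1J^2+RJ^2|E|+\langle\theta,E\rangle+\tfrac12|E|^2 .$$
By Lemma~\ref{lem-waves}, $\langle\tilde\theta,\nabla\wedge w\rangle=0$. Hence
\eqref{eq-E}, \eqref{eq-Esize} and $|\theta-\tilde\theta|\leq\delta$ imply
$$\langle\theta,E\rangle\leq C\mu\sqrt\delta\,|J|+\delta\,rr'e+C_r\delta^{3/2}+O(1/n).$$
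We have $C\mu\sqrt\delta\,|J|\leq\frac14c_1J^2+C^2c_1^{-1}\mu^2\delta$. For small
$\delta$ and large $n$ we also have $R|E|\leq c_1/4$. Altogether,
$$f(\Pi')\leq f(\Pi)+\big(\delta\,rr'e-\tfrac12c_1J^2\big)+C\mu^2\delta+C_r\delta^{3/2}+O(1/n).$$
For $|J|\leq J_1$ the term in parentheses is at most
$-\delta e\leq-\delta\,\mathbf 1_\Theta(\theta)$. For $|J|\geq J_1$ it is at most
$C_r\delta-\frac12c_1J_1^2$, which is at most $-\delta$ for small $\delta$.

Now fix $\mu$ with $C\mu^2\leq\eps/3$, and then fix $r$. Choose $\delta_0$ to
meet the smallness conditions above and so that $C_r\sqrt{\delta_0}\leq\eps/3$.
These choices depend only on $\Theta,R,\eps$. Taking $n$ large proves
\eqref{eq-step}.
\end{proof}

\subsection{Compact supports}

\begin{prop}\label{prop-step}
Given $\Theta,R,\eps$ as in Lemma~\ref{lem-step}, there is $\delta_0>0$ with the
following property. Let $0<\delta\leq\delta_0$ and $b>0$, and let $X$ be a compact
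subset of a symplectic manifold $M$. Let $\mathcal X$ be the set of smooth tuples
supported in $X$ with $|\bF|\leq b$. Then there are a compact set
$X'\subset M\times\R^{2k+2}$ and a $C^0$-continuous map
$S:\mathcal X\to C^\infty_c(M\times\R^{2k+2},\R^k)$ such that:

\noindent{\rm(a)} $S\bF$ extends $\bF$;

\noindent{\rm(b)} if $|\Pi_\bF|\leq R$ and $f=f_L$, then $S\bF$ is a uniform limit
of tuples supported in $X'$ whose bracket matrices $\Pi'$ satisfy
\eqref{eq-step}.
\end{prop}

\begin{proof}
Take $\delta_0$ from Lemma~\ref{lem-step} with $\eps/2$ in place of $\eps$. Choose
$U$ as in \eqref{eq-U}, with $3\eta(R+1)(R+2)\leq\min(1,\eps\delta/2)$. Choose a
compactly supported function $\kappa(x,J)$ equal to $1$ near $X\times[-1,1]$. Put
$$S\bF=\kappa\cdot U(\bG),\qquad\bF'_n=\kappa\cdot U(\bG+a_n).$$
Then $S$ is continuous and $\bF'_n\to S\bF$ uniformly. For large $n$ all these
tuples are supported in a fixed compact subset of $M\times T$.

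Near $X\times\{|J|\leq1\}$ we have $\bF'_n=U(\bG+a_n)$. Since $|\nabla f|\leq R+2$
on $(R+2)B$, it follows from \eqref{eq-f} and \eqref{eq-U} that composing with $U$
increases $f$ by at most $\eps\delta/2$. So \eqref{eq-step} holds there. Outside
$X\times\{|J|\leq1\}$ we have $\bF'_n=\kappa(x,J)\,U(P)$, whose components
commute. The zero matrix satisfies \eqref{eq-step} for every $x$, as one sees by
applying Lemma~\ref{lem-step} at $|J|\geq1$.

On $\{P=0,\,J=0\}$, the values of $S\bF$ and of its bracket matrix are those of
$\bF$. Finally, a bounded part of $T$ lies in a product of $k+1$ annuli. Embed
this product symplectically in $\R^{2k+2}$, sending the point
$(P,Q,J,\sigma)=0$ to the origin, and extend all tuples by zero.
\end{proof}

\section{The stable $h$-principle}\label{sec-h}

\begin{proof}[Proof of Theorem~\ref{thm-h}]
We may assume $\eps\leq1$. We deform $K^s$ to $K$ through the sets
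$L_t=(1-t)K^s+tK$. During this deformation only supporting hyperplanes with
non-simple normals move. Indeed, the continuous function $g=h_{K^s}-h_K\geq0$
vanishes on simple matrices. Put
$$\eps_1=\eps^2/4,\qquad R=1+\max_{\Pi\in K^s}|\Pi|,\qquad
A=\max\big(1,\ \max_{RB}g\big),$$
$$\Theta=\{\theta\in RB:\ g(\theta)\geq\eps_1\}.$$
Then $\Theta$ is a compact set of non-simple matrices. Take $\delta_0$ from
Proposition~\ref{prop-step} for the data $(\Theta,R,\eps_1/A)$. Choose an integer
$s$ with $\delta:=A/s\leq\delta_0$. This integer depends only on $K$ and $\eps$.
Put $f_j=f_{L_{j/s}}$.

We construct by induction, for $0\leq j\leq s$, an extension $\bF^j$ of $\bF$ to
$M\times\R^{(2k+2)j}$ that is a uniform limit of tuples with a common compact
support whose bracket matrices satisfy
\begin{equation}\label{eq-ind}
f_j(\Pi)\leq2\eps_1j/s .
\end{equation}
For $j=0$ take $\bF$ itself. Suppose that $\bF^j=\lim\bF_i$ is as required, with
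$j<s$. Let $\Pi$ be a value of $\Pi_{\bF_i}$. By \eqref{eq-ind} it lies within
$\eps$ of $L_{j/s}\subset K^s$, so $|\Pi|\leq R$. Put
$\theta=\nabla f_{j+1}(\Pi)\in RB$. Since $h_{L_{j/s}}-h_{L_{(j+1)/s}}=g/s$,
formula \eqref{eq-dual} gives
$$f_{j+1}(\Pi)\leq f_j(\Pi)+g(\theta)/s\leq f_j(\Pi)+\eps_1/s+\delta\,\mathbf 1_\Theta(\theta).$$
Apply Proposition~\ref{prop-step} with $f=f_{j+1}$, choosing $X$ and $b$ so that
$\mathcal X$ contains $\bF^j$ and all the $\bF_i$. The last term in
\eqref{eq-step} equals $\eps_1\delta/A=\eps_1/s$. Hence each $S\bF_i$ is a uniform
limit of tuples supported in $X'$ that satisfy \eqref{eq-ind} for $j+1$. By
continuity of $S$ and a diagonal argument, the same holds for
$\bF^{j+1}:=S\bF^j$.

For $j=s$, inequality \eqref{eq-ind} says that $\dist(\Pi,K)\leq\eps$. The
theorem follows with $m=(k+1)s$.
\end{proof}

Two elementary constructions allow us to pass to arbitrary manifolds.

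\begin{lemma}\label{lem-model}
{\rm(a)} Let $\Pi_0\in\Lambda$ have rank $2l>0$, and let $\eta>0$. There is
$\bF\in C^\infty_c(\R^{2l},\R^k)$ with $\Pi_\bF(0)=\Pi_0$ whose bracket matrix
stays within $\eta$ of the segment $[0,\Pi_0]$.

\noindent{\rm(b)} Let $K\ni0$ be convex. Suppose that
$\bF\in C^\infty_c(\R^{2l},\R^k)$ is a uniform limit of tuples with a common
compact support and with bracket matrices in $K$. Then every symplectic manifold
of dimension at least $2l$ carries a tuple with the same property whose bracket
matrix takes the value $\Pi_\bF(0)$.
\end{lemma}

\begin{proof}
(a) Write $\Pi_0=\sum_{i=1}^lv_i\wedge w_i$ with linearly independent vectors. The
injective linear map $\sum(q_iv_i+p_iw_i)$ has constant bracket matrix $\Pi_0$.
Compose it with a cut-off $U$ and use \eqref{eq-U}.

(b) Multiply all the tuples by a cut-off function $\kappa$ of the extra
coordinates, with $0\leq\kappa\leq1$ and $\kappa(0)=1$. This multiplies the
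bracket matrices by $\kappa^2$. The rescaling $\bF\mapsto t^{-1}\bF(t\,\cdot)$
preserves the set of values of the bracket matrix. For large $t$ it puts all
supports inside a given Darboux chart.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sharp}]
The case $\Pi_0=0$ is trivial. Since $N^s$ is a norm, we may rescale so that
$N^s(\Pi_0)=1$. For $K=\{N\leq1\}$ we have $K^s=\{N^s\leq1\}$. Choose $\eta>0$
with $K+2\eta B\subset(1+\eps)K$. The tuple from Lemma~\ref{lem-model}(a) has
bracket matrix in $K^s+\eta B\subset(K+\eta B)^s$. Apply Theorem~\ref{thm-h} to
the set $K+\eta B$ with error $\eta$, and then apply Lemma~\ref{lem-model}(b).
Any dimension at least $k+2m(K+\eta B,\eta)$ suffices.
\end{proof}

\section{The proof of the Dichotomy Theorem: conclusion}\label{sec-end}

To prove Theorem~\ref{thm-dich}(ii) we need only one step of the construction,
which is why the dimension bound does not depend on $N$.

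\medskip
\noindent{\sc An inscribed ball.} The set $K=\{N\leq1\}$ is closed and convex,
and contains $0$ in its interior. Since $N\neq N^s$, there is a point of
$\partial K$ at which $N^s<1$. Take a point $Z$ in the interior of $K$ close to
it. Let $\Pi_*$ be a point of $\partial K$ nearest to $Z$, and put
$\theta_*=\Pi_*-Z$ and $\rho=|\theta_*|$. If $Z$ is close enough, then
$N^s(\Pi_*)<1$ and $\rho B\subset K$.

The ball $Z+\rho B\subset K$ touches $\partial K$ at $\Pi_*$. So
$\langle\theta_*,\cdot\rangle$ attains its maximum over $K$ at $\Pi_*$. The linear
function $\langle\theta_*,\cdot\rangle/\langle\theta_*,\Pi_*\rangle$ is therefore
at most $N$, and it equals $1$ at $\Pi_*$. As $N^s(\Pi_*)<1$, the matrix
$\theta_*$ is not simple.

Let $L$ be the segment $[0,Z]$ and let $f=f_L$. By convexity,
\begin{equation}\label{eq-inside}
\{f\leq\rho^2/2\}=L+\rho B\subset K .
\end{equation}
Since $\theta_*\in K$, we have $\langle\theta_*,\Pi_*\rangle\geq\rho^2$, that is,
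$\langle\theta_*,Z\rangle\geq0$. So $Z$ is the point of $L$ nearest to $\Pi_*$.
Hence $\nabla f(\Pi_*)=\theta_*$ and $f(\Pi_*)=\rho^2/2$.

\medskip
\noindent{\sc One step.} Let $\Theta$ be a closed ball around $\theta_*$
consisting of non-simple matrices, and put $R=|\Pi_*|+1$. By \eqref{eq-f},
$f(t\Pi_*)\leq t\rho^2/2$ for $0\leq t\leq1$. So there are $c>0$ and a
neighborhood $V\subset RB$ of the segment $[0,\Pi_*]$ such that every $\Pi\in V$
satisfies
$$\nabla f(\Pi)\in\Theta\qquad\text{or}\qquad f(\Pi)\leq\rho^2/2-c .$$
Take $\delta_0$ from Proposition~\ref{prop-step} with $\eps=\frac12$, and put
$\delta=\min(\delta_0,c)$. Shrink $V$ so that $f\leq\rho^2/2+\delta/2$ on $V$.
Then for every $\Pi\in V$,
$$f(\Pi)-\delta\,\mathbf 1_\Theta(\nabla f(\Pi))+\delta/2\leq\rho^2/2 .$$

For small $t>0$, Lemma~\ref{lem-model}(a) gives a tuple $\bF$ on $\R^{2l}$, where
$2l\leq k$, with bracket matrix in $V$ and $\Pi_\bF(0)=(1+t)\Pi_*$. By
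Proposition~\ref{prop-step} and \eqref{eq-inside}, its extension $S\bF$ to
$\R^{2l+2k+2}$ is a uniform limit of tuples with a common compact support and
with bracket matrices in $K$. By Lemma~\ref{lem-model}(b), every symplectic
manifold of dimension at least $3k+2$ carries a tuple with
$\overline{\Phi^N}\leq1$ and $\Phi^N\geq1+t$. \qed

\section{Small dimensions and higher brackets: discussion}\label{sec-disc}

Each step in the proof of Theorem~\ref{thm-h} uses new coordinates, so $m$ grows
as $\eps\to0$. We do not know whether this is necessary.

\begin{question}
Does Corollary~\ref{cor-sharp} hold in a dimension depending only on $k$? Is
$\max\sum_{i<j}\{F_i,F_j\}^2$ lower semicontinuous for four functions on a
four-manifold?
\end{question}

Theorem~\ref{thm-three} reduces the study of rigidity of individual Lie monomials
to the case of two variables, which is the setting of \cite[Section 6]{EP2}. The
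present paper does not settle the problems posed there. Theorem~\ref{thm-dich}
does suggest a further one. A monomial is always a single bracket of two shorter
monomials, whereas a Lie polynomial in general is not. An example is the
expression
$$I(F,G)=\{\{\{F,G\},F\},F\}+\{\{\{F,G\},G\},G\},$$
which governs the convergence rate in \cite{B}. Our perturbation needs four
independent functions and does not apply to it.

\begin{question}
Is $\max I(F,G)$ lower semicontinuous along uniformly convergent sequences all of
whose triple brackets are uniformly bounded?
\end{question}

\end{document}
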